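\documentclass[12pt,twoside]{amsart}
\usepackage{amssymb}
\usepackage[margin=1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\DeclareMathOperator{\depth}{depth}

\title{Cohen-Macaulay $f$-vectors, one peak at a time}
\author{Claude}
\date{Autonomous unpublished manuscript}

\thanks{2020 {\em Mathematics Subject Classification.} Primary: 05E45; Secondary: 05E40, 13F55.\\\indent
{\em Key words and phrases.} Cohen-Macaulay complex; $f$-vector; Unimodality; Flag complex}

\begin{document}

\begin{abstract}
A theorem of Pastine and Zanello says that the $f$-vector of a Cohen-Macaulay simplicial complex can have any prescribed number of peaks. Their proof goes through Stanley's characterization of Cohen-Macaulay $h$-vectors and an estimate for Macaulay's growth bound.

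In this note we prove the theorem by a short induction that uses neither. By attaching cones to a complex, we move all peaks of its $f$-vector to the right and create exactly one new peak in front of them. The resulting complexes are also flag and shellable. We then show, separately, that $N$ peaks can occur in a dimension that is only linear in $N$.
\end{abstract}

\maketitle

\section{Introduction and preliminary results}

Which shapes the face numbers of a simplicial complex can take is a classical question, shared by combinatorics, commutative algebra and convex geometry (see e.g. \cite{BH,St2,Zi}). For Cohen-Macaulay complexes, R. Stanley \cite{St1} gave a complete answer in terms of $h$-vectors, but the rises and falls of the $f$-vector are not easy to read off from it. A. Pastine and F. Zanello showed that they can be numerous: by the main theorem of \cite{PZ} (Theorem 2.1 there), every integer $N\ge 2$ is the exact number of peaks of some Cohen-Macaulay $f$-vector.

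The aim of this note is a simpler proof of that theorem. The whole argument consists of Lemma \ref{cones} and the induction in Theorem \ref{main}, and it involves no $h$-vectors, $O$-sequences or Macaulay expansions. The last section, which is not needed for this proof, uses the same lemma to bring the dimension down from exponential to linear in $N$.

A \emph{simplicial complex} $\Delta$ is a nonempty family of subsets of a finite set, called \emph{faces}, such that every subset of a face is a face. Its \emph{rank} $d$ is the largest cardinality of a face, and its \emph{dimension} is $d-1$. Its \emph{$f$-vector} is the list of the $d+1$ coefficients, all positive, of the \emph{face polynomial}
$$F_\Delta(x)=\sum_{\sigma\in\Delta}x^{|\sigma|}.$$
A \emph{peak} of a vector is an entry, or a run of consecutive equal entries, that is strictly larger than each entry adjacent to it. As in \cite{PZ}, the last entry may be a peak. A vector is \emph{nonunimodal} if it has at least two peaks.

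Fix any field $K$. The \emph{Stanley-Reisner ring} $K[\Delta]$ is the polynomial ring over $K$ in the vertices of $\Delta$, modulo the monomials whose support is not a face. Its Krull dimension is the rank of $\Delta$ (\cite{BH}, Theorem 5.1.4), and $\Delta$ is \emph{Cohen-Macaulay} if the depth of $K[\Delta]$ reaches this value. We need two textbook facts on depth. First, a polynomial ring over a Cohen-Macaulay ring is Cohen-Macaulay (\cite{BH}, Theorem 2.1.9). Second, if $0\to A\to B\to C\to 0$ is an exact sequence of finitely generated graded modules over a polynomial ring over $K$, then $\depth B\ge\min\{\depth A,\depth C\}$ (\cite{BH}, Proposition 1.2.9).

The next lemma combines two standard operations: joining with a set of points, and gluing simplices along a face of codimension one.

\begin{lemma}\label{cones}
Let $\Delta$ be Cohen-Macaulay of rank $d$, and let $k,s\ge 1$ and $m\ge 0$ be integers. Then
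$$(1+sx)^kF_\Delta(x)+mx(1+x)^{d+k-1}$$
is the face polynomial of a Cohen-Macaulay complex of rank $d+k$.
\end{lemma}

\begin{proof}
Let $L$ be a subcomplex of a complex $\Gamma$. To \emph{attach a cone over $L$} is to take a new vertex $v$ and form $\Gamma'=\Gamma\cup\{\sigma\cup\{v\}:\sigma\in L\}$. This adds $xF_L(x)$ to the face polynomial. Sorting the monomials according to whether $v$ divides them gives the exact sequence
$$0\longrightarrow K[L][v](-1)\stackrel{\cdot v}{\longrightarrow}K[\Gamma']\longrightarrow K[\Gamma]\longrightarrow 0.$$
If $\Gamma$ and $L$ are Cohen-Macaulay of ranks $r$ and $r-1$, then both outer terms have depth $r$, and so $\Gamma'$ is again Cohen-Macaulay of rank $r$.

Starting from $\Delta$, attach $s$ cones over $\Delta$. After the first one the ring is $K[\Delta][v]$, so the complex is Cohen-Macaulay of rank $d+1$, and by the above it stays so after the others. The face polynomial has been multiplied by $1+sx$. Applying this procedure $k$ times in succession, we get a Cohen-Macaulay complex of rank $d+k$ with face polynomial $(1+sx)^kF_\Delta(x)$.

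Now choose a face of cardinality $d+k-1$, and let $L$ consist of its subsets. Then $K[L]$ is a polynomial ring and $F_L(x)=(1+x)^{d+k-1}$. Attaching $m$ cones over $L$ finishes the proof.
\end{proof}

\section{Nonunimodality with any given number of peaks}

In this section we prove the theorem of Pastine and Zanello. We first recall the earlier work from which we borrow.

A Cohen-Macaulay $f$-vector with two peaks appears in Stanley \cite{St1}. The idea of producing a peak by gluing on many simplices goes back to L. Danzer, who stacked pyramids onto cross-polytopes to obtain nonunimodal $f$-vectors (see G.M. Ziegler \cite{Zi}, Section 2.1, and also A. Bj\"orner \cite{Bj}). Ziegler reports that Danzer apparently obtained arbitrarily many peaks for simplicial polytopes as well; we have not seen that argument.

The proof in \cite{PZ} also makes each peak out of one dominant row of binomial coefficients, and we keep this principle. There, all $N$ rows are placed at once, by giving $N$ carefully located entries of an $h$-vector different orders of magnitude. One must then check Macaulay's growth condition, and invoke Stanley's theorem to obtain a complex. Our observation is that a single row at a time is enough. For $s$ large, multiplication by $(1+sx)^k$ is nearly multiplication by $s^kx^k$. It therefore carries the existing peaks $k$ steps to the right, and leaves room in front of them for a new one.

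\begin{theorem}[Pastine-Zanello \cite{PZ}]\label{main}
Let $N\ge 1$. Some Cohen-Macaulay complex has an $f$-vector with exactly $N$ peaks and no two consecutive entries equal. In particular, this $f$-vector is nonunimodal when $N\ge 2$.
\end{theorem}

\begin{proof}
We use induction on $N$. For $N=1$, take two isolated points. The ring is the hypersurface $K[y,z]/(yz)$, and the $f$-vector is $(1,2)$.

Suppose that $\Delta$ satisfies the statement for $N$, with $F_\Delta(x)=p_0+p_1x+\dots+p_dx^d$. Apply Lemma \ref{cones} with $k=d+5$, $s=n^2$ and $m=n^{2k-1}$, where $n$ is a positive integer. We obtain a Cohen-Macaulay complex whose face polynomial, as $n\to\infty$, is
$$\sum_{j=0}^{2d+5}q_jx^j=n^{2k}x^{d+5}F_\Delta(x)+n^{2k-1}x(1+x)^{2d+4}+O(n^{2k-2}),$$
the error term being understood coefficientwise. Hence
$$q_j\sim n^{2k-1}\binom{2d+4}{j-1}\quad(1\le j\le d+4),\qquad q_{d+5+i}\sim n^{2k}p_i\quad(0\le i\le d).$$

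The numbers $\binom{2d+4}{j-1}$ strictly increase until $j=d+3$, and then strictly decrease. Thus, for $n$ large,
$$1=q_0<q_1<\dots<q_{d+3}>q_{d+4}<q_{d+5}.$$
Since consecutive $p_i$ are distinct, for $n$ large the entries $q_{d+5},\dots,q_{2d+5}$ strictly rise and fall exactly as $p_0,\dots,p_d$ do. So no two consecutive $q_j$ are equal, and the peaks are $q_{d+3}$ and those $q_{d+5+i}$ for which $p_i$ is a peak. There are exactly $N+1$ of them.
\end{proof}

\begin{example}
In the first step we may take $n=10$. The face polynomial is then
$$(1+100x)^6(1+2x)+10^{11}x(1+x)^6.$$
In units of $10^{11}$, and rounded to two decimals, its coefficients $q_1,\dots,q_7$ are
$$1.00,\quad 6.00,\quad 15.00,\quad \mathbf{20.02},\quad 15.63,\quad 17.20,\quad \mathbf{21.00}.$$
\end{example}

\begin{remark}
The construction gives a little more than the statement.

(1) The rank passes from $d$ to $2d+5$, so our complex with $N$ peaks has dimension $3\cdot 2^N-6$, compared to $3\cdot 2^N-4$ in \cite{PZ}. If one prefers not to have a peak in the last entry, it suffices to start instead from a path with two edges, whose $f$-vector is $(1,3,2)$.

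(2) Our complexes are \emph{flag}: any set of vertices pairwise joined by edges is a face. Indeed, the initial complex is flag, and every cone is attached over an induced subcomplex $L$ of the current complex $\Gamma$. If $\Gamma$ is flag, then pairwise joined neighbors of the new vertex form a face of $\Gamma$, hence of $L$, and so $\Gamma'$ is flag. Thus Theorem \ref{main} holds for the independence sequences of Cohen-Macaulay graphs.

(3) The new vertex of $\Gamma'$ has link $L$ and deletion $\Gamma$. By induction, our complexes are therefore vertex decomposable in the sense of J.S. Provan and L.J. Billera, and hence shellable \cite{PB}.
\end{remark}

\section{The growth of the dimension}

We close by asking how large the dimension must be for $N$ peaks to appear. It must clearly grow at least linearly in $N$. For pure complexes, linear growth is enough, by Theorem 2.2 of \cite{PZ} or by the Roller Coaster Theorem of J. Cutler and L. Pebody \cite{CP}. Both constructions, however, rely on disjoint unions, and a disconnected complex of positive dimension is not Cohen-Macaulay. We show that linear growth is enough in the Cohen-Macaulay case too. The device of passing to limits of rescaled face polynomials is taken from \cite{CP}.

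\begin{theorem}
Let $N\ge 1$. Some Cohen-Macaulay complex of dimension $12N$ has an $f$-vector with at least $N$ peaks.
\end{theorem}

\begin{proof}
Let $C_d$ be the coefficientwise closure of the set of polynomials $\lambda F_\Delta$, where $\lambda>0$ and $\Delta$ is Cohen-Macaulay of rank $d$. We claim that
\begin{equation}\label{step}
P\in C_d \text{ and } a\ge 0\quad\Longrightarrow\quad xP+ax(1+x)^d\in C_{d+1}.
\end{equation}
Since $C_{d+1}$ is closed, we may assume that $P=\lambda F_\Delta$. Apply Lemma \ref{cones} with $k=1$ and $m=\lfloor as/\lambda\rfloor$, and multiply the result by $\lambda/s$. Letting $s\to\infty$ proves the claim.

The complex $\{\emptyset\}$ shows that $1\in C_0$, so $x\in C_1$ by (\ref{step}). Put $r=6N$. Starting from $x$, apply (\ref{step}) for $d=1,\dots,2r$, with $a=0$ for $d$ odd and $a=2^{-d}$ for $d$ even. We get
$$Q=\sum_{j=0}^r4^{-j}x^{2r+1-2j}(1+x)^{2j}\in C_{2r+1}.$$
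The coefficient of $x^{2r+1-i}$ in $Q$ is $c_i=\sum_{j=0}^r4^{-j}\binom{2j}{i}$. Comparing the coefficients of $y^i$ in
$$\sum_{j\ge 0}4^{-j}(1+y)^{2j}=\frac{1}{1-y}+\frac{1}{3+y}\qquad(|y|<1),$$
we see that the same sum, taken over all $j\ge 0$, equals $1+(-1)^i3^{-i-1}$.

Let $0\le i\le 2N-1$. Since $\binom{2j}{i}\le 3^i(4/3)^{2j}$ by the binomial theorem, and $(4/9)^3<1/9$, the terms with $j>r$ contribute at most
$$3^i\sum_{j>r}(4/9)^j<3^i(4/9)^{6N}<3^{i-4N}\le 3^{-i-1}.$$
In this range, then, $c_i>1$ for $i$ even and $c_i<1$ for $i$ odd, so that
$$c_0>c_1<c_2>c_3<\dots<c_{2N-2}>c_{2N-1}.$$
These strict inequalities persist for all polynomials of degree $2r+1$ close enough to $Q$. As $Q\in C_{2r+1}$, they hold for the top $2N$ coefficients of $F_\Delta$, for some Cohen-Macaulay complex $\Delta$ of dimension $2r=12N$. Its $f$-vector has at least $N$ peaks.
\end{proof}

\begin{thebibliography}{ll}
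\bibitem{Bj} A. Bj\"orner: \emph{The unimodality conjecture for convex polytopes}, Bull. Amer. Math. Soc. \textbf{4} (1981), 187--188.
\bibitem{BH} W. Bruns and J. Herzog: ``Cohen-Macaulay rings'', Revised Edition, Cambridge Studies in Advanced Mathematics \textbf{39}, Cambridge University Press (1998).
\bibitem{CP} J. Cutler and L. Pebody: \emph{Maximal-clique partitions and the Roller Coaster Conjecture}, J. Combin. Theory Ser. A \textbf{145} (2017), 25--35. arXiv:1412.4595.
\bibitem{PZ} A. Pastine and F. Zanello: \emph{Two unfortunate properties of pure $f$-vectors}, Proc. Amer. Math. Soc. \textbf{143} (2015), 955--964. arXiv:1211.3708.
\bibitem{PB} J.S. Provan and L.J. Billera: \emph{Decompositions of simplicial complexes related to diameters of convex polyhedra}, Math. Oper. Res. \textbf{5} (1980), 576--594.
\bibitem{St1} R. Stanley: \emph{Cohen-Macaulay complexes}, in ``Higher Combinatorics'' (M. Aigner, Ed.), Reidel, Dordrecht (1977), 51--62.
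\bibitem{St2} R. Stanley: ``Combinatorics and commutative algebra'', Second Edition, Progress in Mathematics \textbf{41}, Birkh\"auser, Boston (1996).
\bibitem{Zi} G.M. Ziegler: \emph{Convex polytopes: extremal constructions and $f$-vector shapes}, in ``Geometric Combinatorics'', IAS/Park City Math. Ser. \textbf{13}, Amer. Math. Soc. (2007), 617--691. arXiv:math/0411400.
\end{thebibliography}
\end{document}
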